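\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rist}{rist}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}

\title[Maximal subgroups of GGS-groups via labelled graphs]{Maximal subgroups of Grigorchuk-Gupta-Sidki groups via labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francoeur and Thillaisundaram, extending work of Pervova, proved that all maximal subgroups of a Grigorchuk-Gupta-Sidki (GGS-)group on the $p$-regular rooted tree, for $p$ an odd prime, have finite index. We give a short proof that treats the torsion and the non-torsion groups together. It minimises the length of a labelled graph that carries a subgroup, instead of the lengths of individual elements.
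\end{abstract}

\maketitle

\section{Introduction}

Groups acting on rooted trees have supplied many striking finitely generated groups since the constructions of infinite torsion groups by Grigorchuk~\cite{Grigorchuk} and by Gupta and Sidki~\cite{Gupta}. The GGS-groups are modelled on these examples. Each is generated by an automorphism~$a$ that cycles the $p$ main subtrees of the $p$-regular rooted tree, and an automorphism $b=(b,a^{e_1},\ldots,a^{e_{p-1}})$. For every odd prime~$p$, all but one of them are branch groups; the definitions are recalled in Sections~2 and~3.

A finitely generated branch group can have maximal subgroups of infinite index, as was shown by Bondarenko~\cite{Bondarenko} and, on the binary tree, by Francoeur and Garrido~\cite{FG}. For GGS-groups this does not happen. Pervova~\cite{Pervova} settled the torsion case, Francoeur and Garrido (see~\cite{Thesis}) the case of the generalised Fabrykowski-Gupta groups, and Francoeur and Thillaisundaram completed the picture.

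\begin{theorem}\label{thm:main}\cite[Thm.~1.1]{FT}
Let $p$ be an odd prime and let $G$ be a GGS-group on the $p$-regular rooted tree. Then all maximal subgroups of~$G$ have finite index. If $G$ is branch, then they are all normal and of index~$p$.
\end{theorem}

The proof in~\cite{FT}, which is the only one known to us, quotes the two earlier cases. For the other groups it obtains~$b$ in a projection of a prodense subgroup, by a long case analysis of three elements of minimal length, and it then appeals to~\cite[Prop.~5.4]{AKT} to obtain~$a$. The non-branch group also needs a separate study of its quotients.

Here we prove Theorem~\ref{thm:main} without any of these results. Besides textbook algebra, we quote only the structural facts in Proposition~\ref{pro:facts}. We keep Pervova's strategy of projecting a subgroup down the tree while reducing length, but we change the object whose length is measured. We represent a subgroup~$P$ with $PG'=G$ by a finite graph whose edges are labelled by elements of~$G$. Projecting~$P$ to a first-level vertex then amounts to passing to a $p$-fold cover, whose total length is no greater. The key observation, Lemma~\ref{lem:key}, is that a cycle with zero $b$-exponent lifts to a cycle that is trivial in $G/G'$, so any one edge of the lifted cycle can be discarded. In a graph of minimal length such a cycle therefore has length zero. This produces~$a$ at once, and two short steps produce~$b$. Whether $G$ is torsion plays no role.

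\smallskip

\noindent\textit{Organisation}. Section~2 fixes notation and recalls two standard lemmata, and Section~3 collects what we need about GGS-groups. Section~4 contains the known reduction to projections of prodense subgroups, with short proofs. The new argument is in Section~5.

\smallskip

\noindent\textit{Notation.} Groups act on the right. We put $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and longer commutators are left-normed.

\section{Preliminaries}

\subsection{The tree and its automorphisms}
Fix an odd prime~$p$ and put $X=\F_p$. The vertices of the $p$-regular rooted tree~$T$ are the finite words over~$X$, and those with $n$ letters form the $n$th level. The \emph{section} $g_u\in\Aut T$ of $g\in\Aut T$ at a vertex~$u$ is defined by $(uv)^g=u^gv^{g_u}$. Thus
\begin{equation}\label{eq:chain}
(gh)_u=g_u\,h_{u^g}.
\end{equation}

\subsection{Subgroups of \texorpdfstring{$\Aut T$}{Aut T}}
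For $H\le\Aut T$, the \emph{projection} of~$H$ at~$u$ is the group $H_u=\{h_u\mid h\in H,\ u^h=u\}$. For all vertices $u,v$ and all $g\in\Aut T$ we have
\begin{equation}\label{eq:proj}
(H_u)_v=H_{uv}\qquad\text{and}\qquad (H^g)_{u^g}=(H_u)^{g_u}.
\end{equation}
We write $\St_H(n)$ for the pointwise stabiliser in~$H$ of the $n$th level. Listing the sections at that level gives an isomorphism $\psi_n\colon\St_{\Aut T}(n)\to(\Aut T)^{p^n}$, and we put $\psi=\psi_1$.

Let $G\le\Aut T$ be transitive on every level. The subgroup $\rist_G(u)$ consists of the elements of~$G$ that move only descendants of~$u$, and $\Rist_G(n)$ is the direct product of these subgroups over the $n$th level. The group~$G$ is \emph{weakly branch} if every $\Rist_G(n)$ is non-trivial, and \emph{branch} if every $\Rist_G(n)$ has finite index.

The first of our two standard lemmata goes back to Grigorchuk~\cite{NewHorizons}; see also~\cite[Sec.~2]{Francoeur}.

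\begin{lemma}\label{lem:normal}
Let $N$ and $N^*$ be non-trivial normal subgroups of a weakly branch group~$G$. Then $\Rist_G(n)'\le N$ for all large~$n$, and $[N,N^*]\ne1$.
\end{lemma}

\begin{proof}
Let $g\in N$ move a vertex~$u$ of level~$n$. For $r,s\in\rist_G(u)$, the element $r^g$ commutes with $r$ and~$s$, so $[r,s]=[g,r,s]\in N$. By transitivity $\Rist_G(n)'\le N$, and the same follows for all deeper levels.

An element that moves a vertex~$v$ commutes with no non-trivial element of $\rist_G(v)$. Hence no $\rist_G(u)$ is abelian, since a non-trivial element of it moves some descendant~$v$ of~$u$. Now let $1\ne h\in N^*$, and choose a vertex~$v$ moved by~$h$ and so deep that $\rist_G(v)'\le N$. Then $h$ does not centralise $\rist_G(v)'$.
\end{proof}

The second is a special case of results of P.~Hall~\cite{Hall}.

\begin{lemma}\label{lem:Hall}
Let $Q$ be a finitely generated group with an abelian normal subgroup~$V$ such that $Q/V$ is virtually abelian. Then every maximal subgroup~$M$ of~$Q$ has finite index.
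\end{lemma}

\begin{proof}
Let $W/V$ be an abelian normal subgroup of finite index in $Q/V$. We may assume that $W\not\le M$. If $V\le M$, we replace the pair $(Q,V)$ by $(Q/V,W/V)$, so we may also assume that $MV=Q$. Then $V/(M\cap V)$ is a simple $\mathbb{Z}[Q/V]$-module of cardinality $|Q:M|$. By Clifford's theorem, it is a finite direct sum of simple $\mathbb{Z}[W/V]$-modules. Each of these is a field that is finitely generated as a ring, and is therefore finite.
\end{proof}

\section{The GGS-groups}

Let $\mathbf{e}=(e_1,\ldots,e_{p-1})\in\F_p^{\,p-1}$ be non-zero. Define $a\in\Aut T$ by $(xv)^a=(x+1)v$ for $x\in X$, and define $b\in\St_{\Aut T}(1)$ by
\[
b_0=b\qquad\text{and}\qquad b_x=a^{e_x}\quad\text{for }x\in X\setminus\{0\}.
\]
From now on $G=\langle a,b\rangle$ denotes the \emph{GGS-group} with defining vector~$\mathbf{e}$. Both generators have order~$p$. The group~$G$ acts on~$X$ by translations, so an element of~$G$ that fixes one letter lies in $\St_G(1)$. For $i\in X$ we put $s_i=b^{a^i}$; its section at~$x$ is $b_{x-i}$.

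We use the following known facts. Part~(iv) is needed only for the second assertion of Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:facts}
\leavevmode
\begin{enumerate}
\item[(i)] \cite[Sec.~2]{FAZR} The group $G$ is transitive on each level and contains all sections of its elements. We have $G_u=G$ for every vertex~$u$, and each $G/\St_G(n)$ is a finite $p$-group.
\item[(ii)] \cite[Thm.~2.1]{FAZR} We have $G/G'\cong C_p\times C_p$ and $\St_G(2)\le G'\le\St_G(1)$.
\item[(iii)] \cite[Lem.~3.2 and~4.2]{FAZR} There is a non-trivial normal subgroup $L\le G'$ of~$G$ such that $G/L$ is virtually abelian and $L\times\overset{p}{\cdots}\times L\le\psi(L)$. In particular, $G$ is weakly branch.
\item[(iv)] \cite[Thms.~A and~C]{FAGUA} If $G$ is branch, then each subgroup of finite index contains some $\St_G(n)$.
\end{enumerate}
\end{proposition}

In~(iii), one takes $L=\gamma_3(G)$, which has finite index, if $\mathbf{e}$ is not constant, and $L=K'$ for a certain normal subgroup~$K$ of index~$p$ otherwise.

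By~(ii), there is a homomorphism $\theta=(\alpha,\beta)\colon G\to\F_p^{\,2}$ with kernel~$G'$ such that $\theta(a)=(1,0)$ and $\theta(b)=(0,1)$. Put $\lambda=e_1+\cdots+e_{p-1}$. Then
\begin{equation}\label{eq:sum}
\sum_{x\in X}\theta(g_x)=\beta(g)\cdot(\lambda,1)\qquad\text{for all }g\in G,
\end{equation}
because both sides are homomorphisms in~$g$, by~\eqref{eq:chain}, and they agree on $a$ and~$b$; compare~\cite[Lem.~5.3]{FT}.

\begin{lemma}\label{lem:dense}
Let $H\le G$ satisfy $HG'=G$. Then $H$ is transitive on~$X$, we have $H_xG'=G$ for all $x\in X$, and $\St_H(1)$ maps onto $\F_p^{\,p}$.
\end{lemma}

\begin{proof}
The derived subgroup of a finite $p$-group lies in its Frattini subgroup, so $H\St_G(3)=G$. Hence $H$ is transitive on~$X$, and $\St_G(1)=\St_H(1)\St_G(3)$. The first-level sections of elements of $\St_G(3)$ lie in $\St_G(2)\le G'$. Therefore $\St_H(1)$ and $\St_G(1)$ have the same image under the homomorphism $g\mapsto(\theta(g_x))_{x\in X}$. The remaining claims follow, since $G_x=G$ and since $g\mapsto(\beta(g_x))_{x\in X}$ maps $s_0,\ldots,s_{p-1}$ to the standard basis of~$\F_p^{\,p}$.
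\end{proof}

\subsection{Length function}
We use the customary length, which counts $b$-syllables; compare~\cite{Pervova}. Every $g\in G$ can be written as
\begin{equation}\label{eq:word}
g=s_{i_1}^{t_1}\cdots s_{i_n}^{t_n}\,a^{\alpha(g)}\qquad\text{with }i_m,t_m\in\F_p,
\end{equation}
and the \emph{length} $|g|$ is the least possible~$n$. Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$, and $|g|=0$ exactly when $g\in\langle a\rangle$. The section of the $m$th factor at~$x$ is $b^{t_m}$ if $i_m=x$, and is a power of~$a$ otherwise. Hence
\begin{equation}\label{eq:count}
|g_x|\le\#\{m\mid i_m=x\}\qquad\text{for all }x\in X.
\end{equation}
Taking $n=|g|$, we obtain the following.

\begin{lemma}\label{lem:length}
For $g\in G$ we have $\sum_{x\in X}|g_x|\le|g|$. If $|g_r|=|g|>0$ for some $r\in X$, then $g=s_r^{\,t}a^{\alpha(g)}$ with $t\ne0$.
\end{lemma}

\section{Prodense subgroups}

A subgroup $H\le G$ is \emph{prodense} if $HN=G$ whenever $1\ne N\trianglelefteq G$. In particular, a prodense subgroup satisfies $HG'=G$.

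\begin{lemma}\label{lem:prodense}
A maximal subgroup of infinite index in~$G$ is prodense.
\end{lemma}

\begin{proof}
If a maximal subgroup~$M$ is not prodense, then it contains a non-trivial normal subgroup of~$G$, and hence some $\Rist_G(n)'$ by Lemma~\ref{lem:normal}. By Proposition~\ref{pro:facts}(iii) and induction, $L_n=\psi_n^{-1}(L\times\cdots\times L)$ is a normal subgroup of~$G$ contained in $\Rist_G(n)$. As $\St_G(n)/L_n$ embeds in $(G/L)^{p^n}$, the group $G/L_n$ is virtually abelian. Since $L_n'\le M$, Lemma~\ref{lem:Hall} for $Q=G/L_n'$ shows that $M$ has finite index.
\end{proof}

The next result is a special case of a theorem of Francoeur~\cite[Sec.~3]{Francoeur}, which generalises work in~\cite{Pervova} and~\cite{FG}. For GGS-groups it follows quickly from a commutator trick familiar from the study of subdirect products.

\begin{proposition}\label{pro:up}
Let $H\le G$ be prodense and let $x\in X$. Then $H_x$ is prodense, and if $H_x=G$, then $H=G$.
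\end{proposition}

\begin{proof}
Put $S=\St_H(1)$, so that $S_x=H_x$. Let $1\ne N\trianglelefteq G$. To show that $H_xN=G$, we may replace $N$ by $[N,L]\ne1$ and so assume that $N\le L$. Then $N^*=\psi^{-1}(N\times\cdots\times N)$ is a non-trivial normal subgroup of~$G$. Hence $\St_G(1)=SN^*$, and taking sections at~$x$ gives $G=H_xN$.

Now suppose that $H_x=G$. Since $H$ is transitive on~$X$, we get $S_j=G$ for all $j\in X$ from~\eqref{eq:proj}. Let $S(j)$ be the kernel of the epimorphism $S\to G$, $h\mapsto h_j$. These kernels have trivial intersection, and $H$ permutes them as it permutes~$X$.

Suppose that $S(j)\le S(0)$ for some $j\ne0$. Conjugation by~$H$ gives $S(i+j)\le S(i)$ for all $i\in X$, so the kernels are all equal and hence trivial. Then $S\cong G$ is $2$-generated, although it maps onto $\F_p^{\,p}$ by Lemma~\ref{lem:dense}. This is impossible, as $p>2$.

Thus, for every $j\ne0$, the projection $S(j)_0$ is a non-trivial normal subgroup of $S_0=G$. By Lemma~\ref{lem:normal}, so is $R=[S(1)_0,\ldots,S(p-1)_0]$. The subgroup $[S(1),\ldots,S(p-1)]$ of~$H$ lies in $S(j)$ for every $j\ne0$, so its image under~$\psi$ is $R\times1\times\cdots\times1$. Its $H$-conjugates generate $\psi^{-1}(R\times\cdots\times R)$. Hence the prodense subgroup~$H$ contains a non-trivial normal subgroup of~$G$, and $H=G$.
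\end{proof}

It remains to show that some projection of a prodense subgroup equals~$G$.

\section{Obtaining \texorpdfstring{$a$ and $b$}{a and b}}

We will prove a stronger statement, in which prodensity is not required.

\begin{proposition}\label{pro:main}
Let $H\le G$ satisfy $HG'=G$. Then $H_u=G$ for some vertex~$u$ of~$T$.
\end{proposition}

Fix such an~$H$, and let $\cH$ be the set of all subgroups of~$G$ that are conjugate in~$G$ to a subgroup of some~$H_u$. This set is closed under passing to subgroups and to conjugates and, by~\eqref{eq:proj}, under $P\mapsto P_x$ for $x\in X$. We have to show that $G\in\cH$.

\subsection{Labelled graphs}
We describe subgroups by graphs, in the spirit of Stallings~\cite{Stallings}. A \emph{labelled graph} is a finite directed graph~$\Gamma$, with loops and multiple edges allowed, in which each edge~$\epsilon$ has a label $\ell(\epsilon)\in G$. The \emph{length} of~$\epsilon$ is $|\ell(\epsilon)|$, and $|\Gamma|$ is the sum of the lengths of all edges. Paths may use edges in either direction. The label of a path is the product of the labels read along it, where an edge used backwards contributes the inverse of its label. The labels of the closed paths at a vertex~$v$ form a subgroup $P(\Gamma,v)\le G$. For connected~$\Gamma$, its conjugacy class does not depend on~$v$.

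We call $\Gamma$ \emph{admissible} if it is connected and $P=P(\Gamma,v)$ satisfies $P\in\cH$ and $PG'=G$. One example is a vertex with two loops, labelled by elements of $H\cap aG'$ and $H\cap bG'$. An admissible graph of least possible length is called \emph{minimal}.

A \emph{flow} on~$\Gamma$ is an $\F_p$-valued function~$z$ on the edges such that, at each vertex, the sum over the incoming edges equals the sum over the outgoing edges. A closed path defines a flow, by counting with signs how often it uses each edge. The flows of the simple closed paths span the space of all flows. In particular, every flow vanishes on an edge whose removal disconnects~$\Gamma$. We put
\[
\theta(z)=(\alpha(z),\beta(z))=\sum_\epsilon z(\epsilon)\,\theta(\ell(\epsilon)).
\]
For the flow of a closed path, this is the value of~$\theta$ on the label of the path. So, for connected~$\Gamma$, the condition $PG'=G$ says exactly that $\theta$ maps the space of flows onto~$\F_p^{\,2}$.

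The \emph{lift} $\widetilde\Gamma$ of~$\Gamma$ is the following labelled graph; it is a derived covering in the sense of Gross and Tucker~\cite{GT}. Its vertices are the pairs $(v,x)$, where $v$ is a vertex of~$\Gamma$ and $x\in X$. Each edge~$\epsilon$ of~$\Gamma$, from $v$ to~$w$ and with label~$g$, gives $p$ edges
\[
(\epsilon,x)\colon\ (v,x)\longrightarrow(w,x^g)\quad\text{with label }g_x,\qquad\text{for }x\in X.
\]

\begin{lemma}\label{lem:lift}
If $\Gamma$ is minimal, then so is~$\widetilde\Gamma$, and $\sum_{x\in X}|g_x|=|g|$ for every edge label~$g$ of~$\Gamma$.
\end{lemma}

\begin{proof}
Put $P=P(\Gamma,v)$. A path in~$\Gamma$ from $v$ to~$w$ with label~$g$ has a unique lift starting at $(v,x)$. By~\eqref{eq:chain}, this lift ends at $(w,x^g)$ and has label~$g_x$. Hence $P(\widetilde\Gamma,(v,x))=P_x\in\cH$. By Lemma~\ref{lem:dense}, we have $P_xG'=G$, and $P$ is transitive on~$X$, which shows that $\widetilde\Gamma$ is connected. So $\widetilde\Gamma$ is admissible. By Lemma~\ref{lem:length}, the $p$ lifts of an edge have total length at most the length of that edge. The minimality of~$\Gamma$ forces equality for every edge.
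\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $z$ be a flow on a minimal graph~$\Gamma$ with $\beta(z)=0$. Then $z$ vanishes on every edge of positive length.
\end{lemma}

\begin{proof}
Define a flow on~$\widetilde\Gamma$ by $\tilde z(\epsilon,x)=z(\epsilon)$. By~\eqref{eq:sum},
\[
\theta(\tilde z)=\sum_\epsilon z(\epsilon)\sum_{x\in X}\theta(\ell(\epsilon)_x)=\beta(z)\cdot(\lambda,1)=0.
\]
Suppose that $z(\epsilon)\ne0$ for an edge~$\epsilon$ of positive length. By Lemma~\ref{lem:lift}, some lift~$\tilde\epsilon$ of~$\epsilon$ has positive length. Let $\Delta$ be obtained from~$\widetilde\Gamma$ by removing~$\tilde\epsilon$. As $\tilde z(\tilde\epsilon)\ne0$, the graph~$\Delta$ is connected. Moreover, any flow on~$\widetilde\Gamma$ can be made to vanish on~$\tilde\epsilon$ by subtracting a multiple of~$\tilde z$, and this does not change its image under~$\theta$. So $\theta$ maps the flows on~$\Delta$ onto~$\F_p^{\,2}$. Since $\cH$ is closed under subgroups, $\Delta$ is admissible. But $|\Delta|<|\widetilde\Gamma|=|\Gamma|$, a contradiction.
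\end{proof}

\subsection{Dumbbells}
For $g,y\in G$, the \emph{dumbbell} $D(g,y)$ consists of a loop labelled~$a$ at a vertex~$v$, a loop labelled~$y$ at a second vertex~$w$, and an edge labelled~$g$ from $v$ to~$w$. Its length is $|g|+|y|$, and its group at~$v$ is $\langle a,gyg^{-1}\rangle$. It is admissible exactly when this group lies in~$\cH$ and $\beta(y)\ne0$. Replacing $g$ by $a^kg$ changes neither the length nor the group, so we may always arrange that $g\in\St_G(1)$.

\begin{lemma}\label{lem:a}
Some dumbbell is minimal.
\end{lemma}

\begin{proof}
Let $\Gamma$ be minimal, and choose a flow~$z$ with $\theta(z)=(1,0)$. By Lemma~\ref{lem:key}, it is a flow on the subgraph formed by the edges with labels in~$\langle a\rangle$. As $\alpha(z)\ne0$, some closed path in this subgraph has a non-trivial label. Hence $a\in P(\Gamma,v)$ for some vertex~$v$.

Since $\beta$ does not vanish on all flows, it is non-zero on some simple closed path~$C$. Join $v$ to~$C$ by a path with as few edges as possible, perhaps none. Let $g$ be the label of this path, and let $y$ be the label of~$C$ read from its endpoint. The path and~$C$ together use no edge twice, so $|g|+|y|\le|\Gamma|$. Also $\langle a,gyg^{-1}\rangle\le P(\Gamma,v)$ and $\beta(y)\ne0$. Thus $D(g,y)$ is minimal.
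\end{proof}

\begin{lemma}\label{lem:b}
Some dumbbell of the form $D(g,b)$ is minimal.
\end{lemma}

\begin{proof}
Let $D(g,y)$ be minimal with $g\in\St_G(1)$, and put $i=\alpha(y)$. Its lift is minimal by Lemma~\ref{lem:lift}. The lift consists of a cycle through the vertices $(v,x)$, together with, for each $x\in X$,
\begin{itemize}
\item the \emph{spoke}~$x$, from $(v,x)$ to $(w,x)$, with label~$g_x$;
\item the \emph{rim edge}~$x$, from $(w,x)$ to $(w,x+i)$, with label~$y_x$.
\end{itemize}
Let $c_x$ be the flow of a closed path that runs out along spoke~$x$, along rim edge~$x$, back along spoke~$x+i$, and then returns to $(v,x)$ within the cycle. It equals $1$ on rim edge~$x$ and $0$ on the other rim edges. If $i\ne0$, it is also non-zero on the spokes $x$ and~$x+i$.

As $\beta(y)\ne0$, we have $|y|>0$, so some rim edge~$r$ has positive length. Lemma~\ref{lem:key} gives $\beta(c_r)\ne0$. Let $x\ne r$, and choose $k\in\F_p$ with $\beta(c_x-kc_r)=0$. By Lemma~\ref{lem:key}, the flow $c_x-kc_r$ vanishes on rim edge~$r$, so $k=0$. Hence, by the same lemma,
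\begin{equation}\label{eq:cx}
\text{for $x\ne r$, the flow $c_x$ vanishes on every edge of positive length.}
\end{equation}
In particular $|y_x|=0$ for all $x\ne r$. Thus $|y_r|=|y|$ by Lemma~\ref{lem:lift}, and $y=s_r^{\,t}a^i$ with $t\ne0$ by Lemma~\ref{lem:length}.

If $i=0$, then $D(ga^{-r},b)$ has the same group and the same length as $D(g,y)$, so it is minimal. If $i\ne0$, then each spoke~$x$ is in the support of both $c_x$ and $c_{x-i}$, so it has length zero by~\eqref{eq:cx}. Now Lemma~\ref{lem:lift} gives $|g|=0$, that is, $g=1$. Then $G=\langle a,y\rangle\in\cH$, and $D(1,b)$ is minimal.
\end{proof}

The last step is an ordinary length reduction. It takes over the role that \cite[Prop.~5.4]{AKT} plays in~\cite{FT}, and it applies to every defining vector.

\begin{proof}[Proof of Proposition~\ref{pro:main}]
Let $D(g,b)$ be minimal with $g\in\St_G(1)$, and put $n=|g|$. By minimality, every $h\in G$ for which $D(h,b)$ is admissible has $|h|\ge n$. Note also that $D(h,b)$ and $D(hb^t,b)$ have the same group. If $n=0$, then $g=1$ and $G=\langle a,b\rangle\in\cH$, as required. So suppose that $n\ge1$, and write
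\[
g=s_{i_1}^{t_1}\cdots s_{i_n}^{t_n}.
\]
Then $j=i_n$ is non-zero, since otherwise the last factor is a power of~$b$ and can be omitted.

Put $P=\langle a,gbg^{-1}\rangle\in\cH$. As $a\in P$, the projection $P_0\in\cH$ contains all first-level sections of $gbg^{-1}$. These are $g_0bg_0^{-1}$ and $g_ka^{e_k}g_k^{-1}$ for $k\ne0$. Let $k$ be any index with $e_k\ne0$. Conjugating $P_0$ by~$g_k$, we see that $D(g_k^{-1}g_0,b)$ is admissible. Hence, by~\eqref{eq:count},
\[
n\le|g_k|+|g_0|\le\#\{m\mid i_m\in\{0,k\}\}.
\]
So every $i_m$ lies in $\{0,k\}$, and in particular $k=j$. Therefore $e_j$ is the only non-zero entry of~$\mathbf{e}$.

Since $p$ is odd, we have $-j\ne j$, so $(s_j)_0=a^{e_{-j}}=1$. As $g$ is a word in $s_0$ and~$s_j$, it follows that $g_0\in\langle b\rangle$. Thus $D(g_j^{-1},b)$ is admissible, and $|g_j|\ge n$. By Lemma~\ref{lem:length}, the element~$g$ is then a power of~$s_j$, so $g_j\in\langle b\rangle$. Hence $D(1,b)$ is admissible, which contradicts $n\ge1$.
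\end{proof}

\begin{theorem}\label{thm:prodense}
The only prodense subgroup of a GGS-group~$G$ is $G$ itself.
\end{theorem}

\begin{proof}
Let $H$ be prodense. By Proposition~\ref{pro:main}, we have $H_u=G$ for some vertex~$u$. By Proposition~\ref{pro:up} and~\eqref{eq:proj}, the projections of~$H$ at all prefixes of~$u$ are prodense. Removing the letters of~$u$ one at a time from the right, the same proposition shows that each of these projections equals~$G$. The last of them is~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a maximal subgroup of~$G$. It is not prodense, by Theorem~\ref{thm:prodense}, so it has finite index by Lemma~\ref{lem:prodense}. If $G$ is branch, then we conclude as in~\cite{FT}: by Proposition~\ref{pro:facts}(iv), the subgroup~$M$ contains some $\St_G(n)$, and maximal subgroups of the finite $p$-group $G/\St_G(n)$ are normal and of index~$p$.
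\end{proof}

\end{document}
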